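# Conservation laws with Lévy noise: well-posedness at the critical Hölder exponents and non-uniqueness below them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar conservation laws driven by jump noise with $p$-summable jumps, $1\le p\le2$, and with a flux of regularity $\ell$, ranging from Lipschitz ($\ell=1$) to $C^{1,1}$ ($\ell=2$). We prove existence, uniqueness and $L^1$ stability when the noise coefficient is Hölder continuous of order $1-1/p$ in $u$ and $(1-1/p)/\ell$ in $x$, and satisfies a one-sided condition that involves no smallness. In the setting of Biswas, Karlsen and Majee the exponents are $1/2$ and $1/4$. Neither exponent can be lowered. In particular, entropy solutions can fail to be unique even for additive noise.

## 1. Introduction

Consider
$$du+\operatorname{div}F(t,u)\,dt=\int_Z\eta(t,x,u,z)\,\tilde N(dz,dt)\quad\text{on }(0,T)\times\mathbb R^d,\qquad u(0)=u_0. \tag{1}$$
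The stochastic basis satisfies the usual conditions. Here $N$ is a Poisson random measure with $\sigma$-finite intensity $m(dz)\,dt$, and $\tilde N=N-m(dz)\,dt$.

### Previous results

Biswas, Karlsen and Majee [1] proved existence and uniqueness of entropy solutions, with uniqueness in the larger class of generalized (measure-valued) solutions. They assume a $C^2$ flux of polynomial growth, initial data in every $L^k$, and
$$|\eta(x,u,z)-\eta(y,v,z)|\le(\lambda^*|u-v|+K|x-y|)(|z|\wedge1),\qquad\lambda^*<1.$$
Later work added continuous dependence estimates and degenerate diffusion [2, 3, 4], keeping the Lipschitz and smallness conditions. Behera and Majee [5] treat $L^1$ data and a Lipschitz flux without smallness, for $\eta$ that is Lipschitz, bounded, nondecreasing in $u$ and independent of $x$.

For Gaussian noise, Debussche and Vovelle [6] allow slightly more than $1/2$-Hölder continuity in $u$, with Lipschitz continuity in $x$. Karlsen and Storrøsten [7] allow Hölder exponents above $1/2$ in $x$. For SDEs with jumps and nondecreasing coefficients, the exponent $1-1/\alpha$ for $\alpha$-stable noise is due to Li and Mytnik [8].

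I know of no earlier uniqueness theorem for (1) with a nonlinear flux and a non-Lipschitz jump coefficient. I also know of no earlier example of non-uniqueness caused by spatial roughness of the noise.

### Setting

Fix $p,\ell\in[1,2]$ and $1\le q<r$ with $r\ge2$. Put
$$s=1-\frac1p,\qquad V(u)=u^2+|u|^r .$$
The coefficient $\eta$ may be random. It is predictable, jointly measurable and continuous in $u$. We often suppress the arguments $\omega,t,z$, and the bounds below are uniform in $(\omega,t)$.

**(H1)** $F$ is Borel and locally Lipschitz in $u$, with $F(t,0)=0$ and $|\partial_uF|\le C(1+|u|)^{q-1}$. If $\ell>1$, then also
$$|\partial_uF(u)-\partial_uF(v)|\le C(1+|u|)^q|u-v|^{\ell-1}\quad\text{for }|u-v|\le1.$$

**(H2)** $|\eta(x,u,z)|\le h(z)(g(x)+|u|)$, where $0\le h\in L^p(m)\cap L^r(m)$ and $0\le g\in L^2\cap L^\infty(\mathbb R^d)$.

**(H3)** For all $u,v$ and $|x-y|\le1$,
$$|\eta(x,u,z)-\eta(x,v,z)|\le h(z)(1+|u|+|v|)\,|u-v|^{s},$$
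$$|\eta(x,u,z)-\eta(y,u,z)|\le h(z)\big[(1+|u|)\,|x-y|^{s/\ell}+D(x,y)\big].$$
Here $D\ge0$ satisfies $\|D(\cdot+k,\cdot)\|_{L^p(B)}\le C_B|k|^{s/\ell}$ for every ball $B$ and $|k|\le1$.

**(H4)** There is $\Lambda\ge0$ such that, for $u>v$,
$$\int_Z\big(u+\eta(x,u,z)-v-\eta(x,v,z)\big)^-m(dz)\le\Lambda(u-v).$$

An *entropy* is a convex $S\in C^2(\mathbb R)$ with $S'$ and $S''$ bounded. Define $Q_S$ by $\partial_uQ_S=S'\partial_uF$, and put
$$\Gamma_S(u,b)=S(u+b)-S(u)-S'(u)b.$$

A *generalized entropy solution* is a predictable family $\nu_{\omega,t,x}$ of probability measures on $\mathbb R$ with $\operatorname{ess\,sup}_t\mathbb E\int\langle\nu_{t,x},V\rangle dx<\infty$ and the following property. For every entropy $S$ and every $0\le\varphi\in C_c^\infty([0,T)\times\mathbb R^d)$, almost surely
$$\begin{aligned}0\le{}&\int S(u_0)\varphi(0)\,dx+\iint\Big\langle\nu,\;S\,\partial_t\varphi+Q_S\cdot\nabla\varphi+\varphi\int_Z\Gamma_S(u,\eta)\,dm\Big\rangle dx\,dt\\&+\int_0^T\!\!\int_Z\int\langle\nu,S(u+\eta)-S(u)\rangle\,\varphi\,dx\,\tilde N(dz,dt).\end{aligned}\tag{2}$$
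If $\nu=\delta_u$, then $u$ is an *entropy solution*.

These are the notions of [1], except that only two moments are required. That paper represents $\nu$ by its quantile function. It also admits unbounded $S''$, which makes no difference: replace $S''$ by $S''\wedge k$ and let $k\to\infty$.

### Results

**Theorem 1.** Assume (H1)–(H4). Let $u_0$ be $\mathcal F_0$-measurable with $\mathbb E\int V(u_0)\,dx<\infty$. Then (1) has exactly one generalized entropy solution, and it is an entropy solution. Solutions $u,v$ with data $u_0,v_0$ satisfy
$$\mathbb E\|u(t)-v(t)\|_{L^1}\le e^{2\Lambda t}\,\mathbb E\|u_0-v_0\|_{L^1}\quad\text{for a.e. }t.\tag{3}$$

The existence and uniqueness theorems of [1] are a special case, with $p=\ell=2$ and $\Lambda=0$. The improvements are as follows.

* **Critical Hölder regularity.** For the fluxes and Lévy measures of [1], the exponents $1/2$ in $u$ and $1/4$ in $x$ suffice, endpoints included.
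* **Discontinuous coefficients.** The term $D$ admits $\eta=\mathbf 1_A(x)b(u)h(z)$, with $A$ a bounded set of finite perimeter and $b$ bounded, nondecreasing and $s$-Hölder. For $p=1$, (H3) follows from (H2) after enlarging $h$, so measurability in $x$ suffices.
* **No smallness.** (H4) holds with $\Lambda=0$ if $u+\eta$ is nondecreasing in $u$. It also holds, without monotonicity, whenever $\eta$ is $h(z)$-Lipschitz in $u$, with $\Lambda=\int(h-1)^+dm<\infty$.
* **Optimal stability constant.** Equality holds in (3) for $F=0$, $m(Z)=1$ and $\eta=-\lambda u$. Indeed, then $u(t)=(1-\lambda)^{N((0,t]\times Z)}e^{\lambda t}u_0$ and $\Lambda=(\lambda-1)^+$.

**Theorem 2.** Let $1<\alpha<2$, let $m(dz)=|z|^{-1-\alpha}dz$ on $\mathbb R\setminus\{0\}$, and let $u_0=0$. In each case below there are coefficients that satisfy (H1), (H2) and (H4) with $q=1$, $r=2$, $\Lambda=0$, $h=C(|z|\wedge1)$, and for which (1) has two distinct generalized entropy solutions.

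**(a)** Let $d\ge2$, $\ell\in[1,2]$ and $0<\sigma<(1-1/\alpha)/\ell$. The noise is additive, and $\|\eta(t,\cdot,z)\|_{C^\sigma}\le h(z)$. If $\ell=1$, the two solutions are bounded entropy solutions.

**(b)** Let $d\ge1$ and $0<\sigma<1-1/\alpha$. The flux is zero. The coefficient $\eta$ is deterministic, independent of $t$, Lipschitz in $x$ and $\sigma$-Hölder in $u$, with constants $h(z)$.

For this measure, $h\in L^p(m)$ whenever $p>\alpha$. Letting $\alpha\uparrow p$ shows that **neither exponent in (H3) can be lowered, for any $p\in(1,2]$ and $\ell\in[1,2]$.**

Example (a) uses a time-dependent deterministic flux and a predictable noise coefficient. I do not claim that the spatial exponent is optimal for autonomous equations or for $d=1$. Example (b) is an SDE phenomenon of a known type (compare [12]) and is included for completeness.

The proof of Theorem 1 compares an arbitrary solution with an approximate one, as in [1, 9], and uses Itô's product rule as in [6]. The improved exponents come from Lemmas 5 and 6.

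## 2. Two tools

We use the fundamental theorem on Young measures ([10]; see also [1, §4]) in the following form.

**(Y)** Let $v^n$ be predictable fields with $\sup_{n,t}\mathbb E\int V(v^n)\,dx<\infty$. A subsequence generates a predictable Young measure $\bar\nu$ that satisfies the same bound for a.e. $t$ and has the following property. Let $G_n(\omega,t,x,u)$ be predictable, continuous in $u$, and zero for $x$ outside a fixed ball. Suppose that $|G_n|\le k+C|u|^q$ with $k\in L^1$, and that $G_n\to G$ locally uniformly in $u$ for a.e. $(\omega,t,x)$. Then $G_n(v^n)\rightharpoonup\langle\bar\nu,G\rangle$ weakly in $L^1$.

Here $q<r$ provides uniform integrability, and $G_n(v^n)-G(v^n)\to0$ in measure.

**Lemma 3.** In (Y), suppose that $v^n$ satisfies (2) for data $(F^n,\eta^n,u_0^n)$, up to an error tending to $0$ in $L^1(\Omega)$. Suppose that the growth bounds in (H1) and (H2) hold uniformly in $n$, and that $u_0^n\to u_0$ in $L^2$. Suppose also that $\eta^n\to\eta$ and $Q_S^n\to Q_S$ a.e., locally uniformly in $u$. Then $\bar\nu$ is a generalized entropy solution for $(F,\eta,u_0)$.

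*Proof.* Apply (Y) to each term of (2), treating the jump terms for fixed $z$, where they grow at most linearly in $u$.

The $L^1$ norm of the $\Gamma_S$ term at $z$ is at most $Ch(z)^2$. The same bound holds for the squared $L^2(\Omega\times(0,T))$ norm of the stochastic integrand at $z$. Since $h\in L^2(m)$, dominated convergence handles the $m$-integral, and the stochastic integrands converge weakly in $L^2(\mathbb P\otimes dt\otimes m)$.

Stochastic integration is a linear isometry, so it is weakly continuous. Thus the right side of (2) converges weakly in $L^1(\Omega)$, and its limit is nonnegative. ∎

**Lemma 4.** Let $X\ge0$ be predictable, and let $X_0$ be integrable and $\mathcal F_0$-measurable. Suppose that for each $0\le\chi\in C_c^\infty([0,T))$,
$$X_0\chi(0)+\int_0^T(X\chi'+a\chi)\,dt+\int_0^T\!\!\int_Z\chi H\,d\tilde N\ge0\quad\text{a.s.}$$
Let $Y\ge0$ be bounded and càdlàg, with $dY=b\,dt+\int_ZK\,d\tilde N$. Assume that $a,b,H,K$ are predictable, $a\in L^1$, and $X,b,H,K\in L^2$. Then for a.e. $t$,
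$$\mathbb E[X_tY_t]\le\mathbb E[X_0Y_0]+\mathbb E\int_0^t\Big(aY+Xb+\int_ZHK\,dm\Big)dt'.$$

*Proof.* Put $U_t=X_0+\int_0^ta\,dt'+\int_0^t\int_ZH\,d\tilde N$. Integration by parts turns the hypothesis into $\int(U-X)\chi'\,dt\le0$.

Using a countable dense family of $\chi$, we see that $U-X$ agrees a.e. with a nonnegative, nondecreasing, right-continuous process $A$. This process is adapted because the filtration is right-continuous. Hence $\bar X=U-A\ge0$ is a semimartingale equal to $X$ a.e., and $\bar X_0\le X_0$.

The product rule gives
$$d(\bar XY)=Y_-\,dU+\bar X_-\,dY+\int_ZHK\,dN-Y\,dA.$$
Drop the last term, which is nonpositive. Stop the local martingales and take expectations. Then remove the stopping, using Fatou's lemma on the left and dominated convergence on the right. ∎

## 3. Existence of a generalized solution

We use a semi-discrete Lax–Friedrichs scheme. Let $\varepsilon=2^{-n}$. Let $P_n$ denote averaging over the dyadic cubes of side $\varepsilon$, and let $T_n$ denote truncation at $\pm n$. Set
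$$F^n(u)=F(T_nu),\qquad\eta^n(x,u)=\mathbf 1_{[-n,n)^d}(x)\,P_n\Big[\frac1\varepsilon\int_0^\varepsilon\eta(\cdot,T_nu+\xi)\,d\xi\Big](x).$$
Then $F^n$ has Lipschitz constant at most $M_n=C(1+n)^{q-1}$, and $\varepsilon M_n\to0$.

The function $\eta^n$ is bounded by $C_nh(z)$ and is $C_nh(z)$-Lipschitz in $u$. It satisfies (H2) with $g_n=P_ng+\varepsilon\mathbf 1_{[-n,n)^d}$, which is bounded in $L^2\cap L^\infty$. Lebesgue's differentiation theorem for $C([-k,k])$-valued maps gives $\eta^n\to\eta$ a.e., locally uniformly in $u$.

For $e\in\{\pm e_1,\dots,\pm e_d\}$, the function $G_e(u)=M_nu+e\cdot F^n(u)$ is nondecreasing. Define
$$\mathcal A^nv(x)=\frac1{2\varepsilon}\sum_e\big[G_e(v(x-\varepsilon e))-G_e(v(x))\big].$$
Given a datum $v_0$ as in Theorem 1, solve
$$dv^n=\mathcal A^nv^n\,dt+\int_Z\eta^n(x,v^n(t-),z)\,\tilde N(dz,dt),\qquad v^n(0)=P_nv_0.$$
This SDE has globally Lipschitz coefficients in the Hilbert space $P_nL^2$, so it has a unique càdlàg solution [13].

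For convex $S$ we have $S'(a)(G_e(b)-G_e(a))\le\int_a^bS'G_e'$, and $M_nS+e\cdot Q^n_S$ is a primitive of $S'G_e'$. Summation by parts therefore gives, for $0\le\varphi\in C_c^\infty(\mathbb R^d)$,
$$\int\varphi\,S'(v)\,\mathcal A^nv\,dx\le\int\nabla\varphi\cdot Q_S^n(v)\,dx+C_\varphi\|S'\|_\infty\,\varepsilon M_n\|v\|_{L^2}.\tag{4}$$
Here $C_\varphi$ depends only on $\|\varphi\|_{C^2}$ and the diameter of the support of $\varphi$.

The same argument with $S=V$ and $\varphi=1$ gives $\int V'(v)\mathcal A^nv\,dx\le0$. Moreover,
$$\Gamma_V(v,\eta^n)\le C(h^2+h^r)\big(V(v)+V(g_n)\big).$$
Itô's formula, localization and Gronwall's lemma yield $\sup_{n,t}\mathbb E\int V(v^n(t))\,dx<\infty$.

By Itô's formula and (4), the predictable field $v^n(t-)$ satisfies (2) for $(F^n,\eta^n,P_nv_0)$, up to an error $O(\varepsilon M_n)$ in $L^1(\Omega)$. By Lemma 3, a subsequence generates a generalized entropy solution $\bar\nu$ with datum $v_0$.

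## 4. Uniqueness and stability

Let $\nu$ be any generalized entropy solution with datum $u_0$, and let $v^n$ and $\bar\nu$ be as in Section 3.

Fix $0\le\varphi\in C_c^\infty(\mathbb R^d)$ and $\delta,\vartheta\in(0,\frac12)$. Put $\phi(x,y)=\varphi(y)\rho_\delta(x-y)$, where $\rho_\delta$ is a standard mollifier. Let $\psi$ be a standard even mollifier on $\mathbb R$, scaled to have support in $[-\vartheta/2,\vartheta/2]$. Set $\Psi=\psi*\psi$ and $\beta=|\cdot|*\Psi$.

Then $|w|\le\beta(w)\le|w|+\vartheta$, and $\beta(w)=|w|$ for $|w|\ge\vartheta$. Also
$$0\le\Gamma_\beta(w,b)\le\min\{2|b|,\,Cb^2/\vartheta\}\le C|b|^p\vartheta^{1-p}.\tag{5}$$
Let $Q_0(u,k)=\operatorname{sgn}(u-k)(F(u)-F(k))$. As the flux of the entropy $u\mapsto\beta(u-v)$ we choose
$$Q(u,v)=\int Q_0(u,v+\xi)\Psi(\xi)\,d\xi.$$
This differs from the usual normalization $Q(v,v)=0$. It makes $Q$ symmetric up to order $\vartheta^\ell$ rather than $\vartheta$.

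**Lemma 5.** $|Q(u,v)-Q(v,u)|\le C(1+|u|+|v|)^q\,\vartheta^\ell$.

*Proof.* By (H1), on $[v-2\vartheta,v+2\vartheta]$ the flux differs from an affine function by at most $C(1+|v|)^q\vartheta^\ell$. Since $\Psi$ is even, $|(F-F*\Psi)(v)|$ obeys the same bound.

If $|u-v|\ge\vartheta$, then
$$Q(u,v)-Q(v,u)=\operatorname{sgn}(u-v)\big[(F-F*\Psi)(u)+(F-F*\Psi)(v)\big],$$
and the claim follows.

If $|u-v|<\vartheta$, only values of $F$ on $[v-2\vartheta,v+2\vartheta]$ occur. We may therefore replace $F$ by its affine approximation, with an admissible error. For an affine flux of slope $a$ we have $Q(u,v)=a\beta(u-v)=Q(v,u)$. ∎

### Doubling of variables

Write
$$\{G\}_t=\mathbb E\iint\!\!\iint G\;\nu_{t,x}(du)\,\bar\nu_{t,y}(dv)\,dx\,dy,\qquad w=u-v,\qquad b=\eta(x,u)-\eta(y,v).$$
We claim that for a.e. $t$,
$$\begin{aligned}\{\phi\beta(w)\}_t\le{}&\mathbb E\iint\phi\,\beta(u_0(x)-v_0(y))\,dx\,dy\\&+\int_0^t\Big\{\nabla_x\phi\cdot Q(u,v)+\nabla_y\phi\cdot Q(v,u)+\phi\int_Z\Gamma_\beta(w,b)\,dm\Big\}_{t'}dt'.\end{aligned}\tag{6}$$

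Let $S_0=|\cdot|*\psi$. For fixed $(y,k)$, inequality (2) and Itô's formula allow us to apply Lemma 4 to
$$X_t=\int\phi(x,y)\langle\nu_{t,x},S_0(\cdot-k)\rangle\,dx,\qquad Y_t=\psi(v^n(t,y)-k).$$
Integrate the result over $(y,k)$, using $\int S_0(u-k)\psi(v-k)\,dk=\beta(u-v)$. Fubini's theorem applies because of the moment bounds, the bound $|\eta^n|\le C_nh$, and the elementary estimates
$$\int|\psi(v+c-k)-\psi(v-k)|\,dk\le C_\vartheta|c|,\qquad\int S_0(u-k)|\Gamma_\psi(v-k,c)|\,dk\le C_\vartheta c^2(1+|u|+|v|).$$

Put $c_1=\eta(x,u)$, $c_2=\eta^n(y,v^n)$ and $w=u-v^n$. The two Itô corrections and the covariation add up to
$$\Gamma_\beta(w,c_1)+\Gamma_\beta(w,-c_2)+\big[\beta(w+c_1-c_2)-\beta(w+c_1)-\beta(w-c_2)+\beta(w)\big]=\Gamma_\beta(w,c_1-c_2).$$
The flux part of the drift of $X$ gives $\nabla_x\phi\cdot Q(u,v^n)$.

The remaining drift of $Y$ gives $\phi\,\beta'(v^n-u)\mathcal A^nv^n$. Apply (4) with $S=\beta(\cdot-u)$ and the test function $\phi(x,\cdot)$. This bounds the integral of that term by the integral of $\nabla_y\phi\cdot Q^n(v^n,u)$ plus $O(\varepsilon M_n)$, where $Q^n$ is defined from $F^n$.

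Finally, integrate against a bounded nonnegative function of $t$ and let $n\to\infty$ using (Y), treating the $z$-integral as in Lemma 3. This proves (6).

### The jump term

Fix $\kappa\in(0,1)$ and couple the two scales by
$$\vartheta^\ell=\kappa\delta.$$

**Lemma 6.** For every $t$,
$$\limsup_{\delta\to0}\int_0^t\Big\{\phi\int_Z\Gamma_\beta(w,b)\,dm-2\Lambda\phi|w|\Big\}_{t'}dt'\le0.$$

*Proof.* Split $b=b_1+b_2$, with $b_1=\eta(x,u)-\eta(x,v)$ and $b_2=\eta(x,v)-\eta(y,v)$.

*Step 1: a bound uniform in $\delta$.* By convexity,
$$2\Gamma_\beta(w,b)\le\Gamma_\beta(w,2b_1)+\Gamma_\beta(w,2b_2).$$
Put $H=h(z)(1+|u|+|v|)$, so that $|b_1|\le H|w|^s$, and recall that $ps=p-1$. Then $\Gamma_\beta(w,2b_1)\le CH^p$ in each of three cases.

* If $|w|\le2\vartheta$, this follows from (5).
* If $|w|>2\vartheta$ and $4|b_1|\le|w|$, then $\beta$ is affine between $w$ and $w+2b_1$, so the term vanishes.
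* If $|w|>2\vartheta$ and $4|b_1|>|w|$, then $|w|^{1/p}<4H$. The term is at most $4|b_1|\le(4H)^p$.

By (5) and (H3), $\{\phi\,\Gamma_\beta(w,2b_2)\}_{t'}$ is at most
$$Ch^p\delta^{(p-1)/\ell}\vartheta^{1-p}=Ch^p\kappa^{-(p-1)/\ell}.$$
Since $p\le2$, the moment bounds give
$$\int_0^T\{\phi\,\Gamma_\beta(w,b)\}_{t'}\,dt'\le C_\kappa h(z)^p,\tag{7}$$
with $C_\kappa$ independent of $\delta$.

*Step 2: jumps that are not small.* Let $o_\vartheta=\sup_{|u'-u|\le\vartheta}|\eta(x,u')-\eta(x,u)|$. The map $\Gamma_\beta(w,\cdot)$ is $2$-Lipschitz. Considering $|w|\ge\vartheta$ and $|w|<\vartheta$ separately gives
$$\Gamma_\beta(w,b)\le2\big(\operatorname{sgn}(w)(w+b_1)\big)^-+\vartheta+2o_\vartheta+2|b_2|.$$
By (H4), the $m$-integral of the first term is at most $2\Lambda|w|$.

Fix $a>0$. The set $\{z:h(z)>a\}$ has finite measure, and $h$ is integrable on it. On this set, the contributions of the other three terms tend to zero as $\delta\to0$.

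For $\vartheta$ this is clear. For $o_\vartheta$ it follows from continuity in $u$ and dominated convergence. For $b_2$, the region $|v|>k$ contributes $O(1/k)$, by the second moment bound. On $|v|\le k$ we have
$$|b_2|\le\|\eta(x,\cdot)-\eta(y,\cdot)\|_{C([-k,k])}.$$
Here we use continuity of translations in $L^1_{\rm loc}(\mathbb R^d;C([-k,k]))$ and dominated convergence.

By (7), the upper limit in the lemma is therefore at most $C_\kappa\int_{h\le a}h^p\,dm$. Let $a\to0$. ∎

### Proof of Theorem 1

The flux terms in (6) equal
$$\nabla_x\phi\cdot\big(Q(u,v)-Q(v,u)\big)+\rho_\delta(x-y)\,\nabla\varphi(y)\cdot Q(v,u).$$
By Lemma 5, the first part contributes at most $C\vartheta^\ell/\delta=C\kappa$, with $C$ independent of $\kappa$ and $\delta$. In the second part, $|Q(v,u)-Q_0(v,u)|\le C\vartheta(1+|u|)^{q-1}$.

For continuous $G(u,v)$ of growth at most $q$ and $f\in C_c(\mathbb R^d)$, we have
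$$\{\rho_\delta(x-y)f(y)G\}_t\to\mathbb E\int f\,\langle\nu_{t,x}\otimes\bar\nu_{t,x},G\rangle\,dx\quad\text{as }\delta\to0.$$
This is clear for products $G_1(u)G_2(v)$ of bounded functions. The general case follows by approximation and the moment bounds.

In (6), let $\delta\to0$ using Lemma 6, and then let $\kappa\to0$, both along sequences. With $\mu=\nu_{t,x}\otimes\bar\nu_{t,x}$, we obtain for a.e. $t$
$$\mathbb E\int\varphi\langle\mu,|u-v|\rangle dx\le\mathbb E\int\varphi|u_0-v_0|\,dx+\mathbb E\int_0^t\!\!\int\big\langle\mu,\;|\nabla\varphi||F(u)-F(v)|+2\Lambda\varphi|u-v|\big\rangle dx\,dt'.$$

By dominated convergence, this extends to $\varphi=\exp(-\lambda\sqrt{1+|x|^2})$, for which $|\nabla\varphi|\le\lambda\varphi\le\lambda$. By (H1),
$$|F(u)-F(v)|\le C|u-v|+C\big(V(u)+V(v)\big).$$
Gronwall's lemma bounds the left side by $e^{(2\Lambda+C\lambda)t}(\mathbb E\|u_0-v_0\|_{L^1}+C\lambda)$. Letting $\lambda\to0$ gives
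$$\mathbb E\int\langle\nu_{t,x}\otimes\bar\nu_{t,x},|u-v|\rangle\,dx\le e^{2\Lambda t}\,\mathbb E\|u_0-v_0\|_{L^1}.\tag{8}$$

If $v_0=u_0$, the product measure is concentrated on the diagonal, so $\nu$ and $\bar\nu$ are a.e. the same Dirac mass. Since $\nu$ was arbitrary, the generalized solution is unique and is an entropy solution. Now (8) becomes (3). ∎

## 5. Proof of Theorem 2(a)

The noise will create packets of mass on a sequence of scales. If the packets of level $n+1$ survive, they annihilate those of level $n$. When the construction is cut off at level $J$, the outcome at level $0$ therefore depends on the parity of $J$.

We take $d=2$. For $d>2$, multiply every kick below by a fixed nonzero Lipschitz cutoff in $(x_3,\dots,x_d)$ with values in $[0,1]$. Since $u\mapsto u^+$ is positively homogeneous, the argument is unchanged.

### 5.1. Moves

A *move by $y\in\mathbb R^2$* is the Kružkov evolution of
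$$\partial_tu+\operatorname{div}(\dot\gamma\,u^+)=0$$
over a time interval on which $\dot\gamma$ is constant and $\int\dot\gamma\,dt=y$. Moves preserve order, contract $L^1$ distances, and do not increase the total variation $TV$ [14]. A move translates nonnegative data by $y$ and fixes nonpositive data. We need three further facts.

**(M1)** During a move, the positive part stays below the translate of the initial positive part. The negative part stays below the initial negative part. This follows from the comparison principle.

**(M2)** If two solutions satisfy $u_1u_2=0$ a.e., their sum is a solution. Indeed, $S(u_1+u_2)=S(u_1)+S(u_2)-S(0)$, and likewise for $Q_S$. In particular, as long as the positive and negative parts do not meet, a move only translates the positive part.

**(M3)** A horizontal move acts separately on each horizontal line. Suppose that on one line the positive part lies in $[a,b]$ and the negative part lies in $[b,c]$. After a move to the right of length $\lambda\ge c-a$, the solution on that line has a single sign, and its integral $\mu$ is unchanged. The mirror statement also holds.

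To prove (M3), let $U_0$ be the primitive of the datum that vanishes at $-\infty$. It first increases and then decreases. The Hopf–Lax formula gives the new primitive
$$U(x)=\min_{[x-\lambda,x]}U_0=\min\{U_0(x-\lambda),U_0(x)\}.$$
This equals $\min\{0,U_0(x)\}$ for $x\le c$ and $\min\{U_0(x-\lambda),\mu\}$ for $x\ge c$. Hence $U$ is nondecreasing if $\mu\ge0$ and nonincreasing if $\mu\le0$.

### 5.2. A recursive programme

Choose $L\in4\mathbb N$ with $L>80$, and $R\in20\mathbb N$, such that
$$640L^\ell\le R\le660L^\ell,\qquad\zeta:=\frac{80R^\sigma}L\le(4L)^{-1/\alpha}.\tag{9}$$
This is possible for large $L$, because $1-\ell\sigma>1/\alpha$. From now on, constants may depend on $L$, $R$ and $T$. Set
$$\delta_n=R^{-n},\qquad w_n=(80/L)^n.$$

A *cell of level $n$* is an interval $c+\delta_n[-8,12]$ on the $x_1$-axis. The only cell of level $0$ is $[-8,12]$. The cells of level $n+1$ are obtained by cutting the subinterval $c+\delta_n[4,5]$ of each cell of level $n$ into $R/20$ equal pieces.

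Fix a nonzero Lipschitz function $B:\mathbb R\to[0,1]$ supported in $[0,1]$. Summing over the cells of level $n$, define
$$f_n(x_1)=\sum_c\Big[B\Big(\frac{x_1-c}{\delta_n}\Big)-B\Big(\frac{x_1-c}{\delta_n}-2\Big)\Big].$$
Let $\chi(y)=(1-\operatorname{dist}(y,4\mathbb Z))^+$. Then
$$\chi(y)\chi(y-2)=0,\qquad\sum_{j=1}^L\chi(y-j)=L/4.\tag{10}$$

A *profile of level $n$* is a Lipschitz function $\pi:\mathbb R\to[0,1]$ with $\pi(y)\pi(y-2\delta_n)=0$ for all $y$. The routine $\mathcal R_n(\pi)$ has four steps.

1. *Kick:* add $\pm w_nf_n(x_1)\pi(x_2)$ to the solution, with either sign.
2. Move by $4\delta_ne_2$.
3. For $j=1,\dots,L$, first run $\mathcal R_{n+1}(\pi_j)$, where
$$\pi_j(y)=\pi(y-2\delta_n)\,\chi(y/\delta_{n+1}-j).$$
Then make the five moves $-2\delta_ne_2$, $\;5\delta_ne_1$, $\;-10\delta_ne_1$, $\;5\delta_ne_1$, $\;2\delta_ne_2$.
4. Move by $-4\delta_ne_2$.

By (10), each $\pi_j$ is a profile of level $n+1$. The whole programme is $\mathcal R_0(\pi)$ with $\pi(y)=(1-|y|)^+$.

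There are $L^n$ routines of level $n$, each with $5L+3$ operations of its own. Their profiles are supported in $[-1,5]$ and are $2\delta_n^{-1}$-Lipschitz. Hence every kick $K$ of level $n$ is supported in a fixed ball and satisfies
$$\|K\|_{C^\sigma}\le Cw_n\delta_n^{-\sigma}=C\zeta^n,\qquad TV(K)\le Cw_n/\delta_n.\tag{11}$$

In the programme *truncated at $J$*, all operations of level greater than $J$ do nothing. Only finitely many operations remain.

**Lemma 7.** Truncate at $J$, choose the signs of the kicks arbitrarily, and start $\mathcal R_n(\pi)$ from $u=0$. The solution remains bounded by $w_n$ and supported in the vertical strips over the cells of level $n$. Its final value is the kick of step 1 if $n\le J$ and $J-n$ is even. Otherwise its final value is $0$.

*Proof.* We use downward induction on $n$, the case $n>J$ being trivial. In each cell of level $n$, use the coordinate $(x_1-c)/\delta_n$. Call what remains of the kick of step 1 the *target*. One sign of the target lies over $[0,1]$ and the other over $[2,3]$.

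A subroutine has zero net displacement. Its horizontal displacement never exceeds $5\delta_{n+1}<\delta_n/2$, because deeper routines are called only at zero horizontal displacement. During a subroutine, the positive part of the target therefore meets neither its negative part nor the strip over $[4,5]$.

By (M2) and the induction hypothesis, the subroutine returns the target unchanged and adds its own final value, which lies over $[4,5]$. That value is $0$ for every $j$ if $J-n$ is even. It is the kick of the subroutine for every $j$ if $J-n$ is odd.

The vertical moves of level $n$ cause no collisions, since the positive and negative parts lie over essentially disjoint sets of $x_1$. After the move $-2\delta_ne_2$ in round $j$, there are two disjoint kinds of occupied horizontal lines.

* Lines with $\pi(x_2-2\delta_n)>0$ carry only the positive part of the target and the negative part of the new kick. The latter has profile $\pi_j(x_2)$.
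* Lines with $\pi(x_2)>0$ carry only the negative part of the target and the positive part of the new kick. The latter has profile $\pi_j(x_2+2\delta_n)$.

By (M1), everything stays in $[-5,10]$ during the three horizontal moves. By (M2), different cells do not interact.

Suppose that $J-n$ is even. Then there is no new kick, each line carries a single sign, and the target is unchanged.

Suppose that $J-n$ is odd. On a given line in a given cell, the mass of the new kick is the fraction
$$\frac R{20}\,\frac{w_{n+1}\delta_{n+1}}{w_n\delta_n}\,\chi(\xi-j)=\frac4L\,\chi(\xi-j)$$
of the original mass of the target. Here $\xi$ depends on the line but not on $j$. By (10), these fractions sum to $1$ over the $L$ rounds. So in every round the target has at least as much mass left as the new kick.

Apply (M3) to the move $5\delta_ne_1$ on lines of the first kind, and to the move $-10\delta_ne_1$ on lines of the second kind. The new kick disappears, and the target loses an equal mass. By (M1), the target ends the round within its previous support. After $L$ rounds nothing is left.

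The bound $|u|\le w_n$ follows from (M1) and the disjointness of the supports. ∎

Give every operation of level $n$ the duration
$$t_n=t_0(2L)^{-n},\qquad t_0=\frac T{4(5L+3)}.$$
A routine of level $n$ then lasts $2(5L+3)t_n$, and the operations fill $[0,T/2]$ up to a null set. Let $\bar u^J$ be the solution of the truncated programme, started from $0$ and kept constant after time $T/2$.

The proof of Lemma 7 also describes $\bar u^J$ during an operation of level $n$. It is a sum of $n+1$ pieces, one for each running routine. The piece of level $k$ is obtained, by additions and moves, from one kick of level $k$ and at most $L$ kicks of level $k+1$. By (11), during such an operation
$$TV(\bar u^J)\le C\sum_{k\le n+1}w_k/\delta_k\le Cw_n/\delta_n.\tag{12}$$
Moreover, for given signs and $J>n$, the state during that operation depends only on the parity of $J$.

### 5.3. The flux

During a move of level $n$, let $F(t,u)=\dot\gamma(t)\Phi_n(u)$. At all other times let $F=0$.

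If $\ell=1$, take $\Phi_n(u)=u^+$. If $\ell>1$, fix a smooth $\Phi$ with $\Phi(u)=u^+$ outside $(0,1)$, and take
$$\Phi_n(u)=\varepsilon_n\Phi(u/\varepsilon_n),\qquad\varepsilon_n=\varepsilon_0(320L)^{-n}.$$
The number $\varepsilon_0>0$ will be chosen below.

By (9), during a move of level $n$,
$$|\dot\gamma|\le10\delta_n/t_n\le C(2L/R)^n\le C(320L)^{-(\ell-1)n}.$$
The derivatives $\Phi_n'$ are uniformly bounded. For $\ell>1$, their $(\ell-1)$-Hölder seminorms are $O(\varepsilon_n^{1-\ell})$. Thus (H1) holds with $q=1$.

### 5.4. The noise

Let $z_n=z_0\zeta^n$ and $Z_n=\{z:z_{n+1}<|z|\le z_n\}$, where $0<z_0\le1$. By (9),
$$m(Z_n)\,t_n\ge t_0z_0^{-\alpha}2^n.$$
Call the time interval $I=(a,a']$ reserved for a kick of level $n$ a *slot*. The slot *fails* if $N(I\times Z_n)=0$. The expected number of failing slots is at most
$$\sum_nL^n\exp(-t_0z_0^{-\alpha}2^n).$$
Choose $z_0$ so small that this sum is at most $1/2$.

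Almost surely only finitely many slots fail. Let $\tau$ be the right endpoint of the first failing slot, and put $\tau=T$ if none fails. Then $\tau$ is a stopping time, and the event $\Omega_0=\{\tau=T\}$ has probability at least $1/2$.

For $t$ in the slot $(a,a']$ of a routine $\mathcal R_n(\pi)$, define
$$\eta(t,x,z)=\operatorname{sgn}(z)\,\mathbf 1_{Z_n}(z)\;w_nf_n(x_1)\pi(x_2)\;\mathbf 1_{\{N((a,t)\times Z_n)=0\}}\,\mathbf 1_{\{t\le\tau\}}.$$
Outside the slots put $\eta=0$. This coefficient is predictable, independent of $u$, and supported in a fixed ball. By (11), $\|\eta(t,\cdot,z)\|_{C^\sigma}\le C(|z|\wedge1)$. Before the first failing slot, it delivers exactly one kick in each slot.

### 5.5. The two solutions

Let $F^J$ and $\eta^J$ retain only the levels at most $J$. Starting from $0$, concatenate the finitely many Kružkov evolutions for $F^J$ and the kicks of $\eta^J$. Call the left-continuous version $u^J$.

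Summing Kružkov's inequalities over the intervals between kicks produces the term
$$\int_0^T\!\!\int_Z\int\big[S(u^J+\eta^J)-S(u^J)\big]\varphi\,dx\,N(dz,dt).$$
Since $\int\eta^Jdm=0$, this is the sum of the two noise terms in (2). So $u^J$ is an entropy solution for $(F^J,\eta^J)$.

Kružkov evolutions do not increase the $L^2$ norm. Therefore
$$\mathbb E\|u^J(t)\|_{L^2}^2\le\mathbb E\int_0^T\!\!\int_Z\|\eta\|_{L^2}^2\,dm\,dt'\le C.$$
For a.e. $(t,z)$, the truncated coefficients eventually equal $F$ and $\eta$. By Lemma 3, subsequences of the even and of the odd $J$ generate generalized entropy solutions $\nu^{\rm ev}$ and $\nu^{\rm od}$ of the same problem.

Let $K_0$ be the signed kick of level $0$. On $\Omega_0$ and for $t>T/2$, Lemma 7 gives
$$\bar u^J(t)=K_0\quad(J\text{ even}),\qquad\bar u^J(t)=0\quad(J\text{ odd}).\tag{13}$$

**The case $\ell=1$.** Here $u^J=\bar u^J$ up to time $\tau$. By Lemma 7 and the maximum principle, $|u^J|\le1$ at all times.

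For a.e. $t\le\tau$, the sequence $u^J(t)$ is eventually constant along each parity. The same is true at $t=\tau$, and the eventual value $u_*$ is in $BV$.

After $\tau$ there are only moves. A move by $y$ changes a function $u$ by at most $|y|\,TV(u)$ in $L^1$. The moves of levels $J+1$ and $J+2$ have total length $O((L/R)^J)$. By $L^1$ contraction, for large $J$ and $t>\tau$,
$$\|u^{J+2}(t)-u^J(t)\|_{L^1}\le C\,TV(u_*)\,(L/R)^J.$$

Thus $u^J$ converges in measure along each parity. Hence $\nu^{\rm ev}$ and $\nu^{\rm od}$ are Dirac masses at bounded entropy solutions, and by (13) these solutions differ.

**The case $\ell>1$.** Work on $\Omega_0$. By finite speed of propagation, $u^J$ and $\bar u^J$ are supported in a ball that does not depend on $J$ or $\varepsilon_0$. We compare them by Kuznetsov's argument [11].

During a move of level $n$ we have $|\Phi_n(u)-u^+|\le C\varepsilon_n$. Doubling of variables gives, for every $\delta>0$,
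$$\frac d{dt}\iint\rho_\delta(x-y)\,|\bar u^J(x)-u^J(y)|\,dx\,dy\le C|\dot\gamma|\,\varepsilon_n/\delta.$$
The double integral differs from $\|u^J-\bar u^J\|_{L^1}$ by at most $\delta\,TV(\bar u^J)$. By (12), the move therefore increases this $L^1$ distance by at most
$$C\inf_{\delta>0}\Big(\frac{\delta w_n}{\delta_n}+\frac{\delta_n\varepsilon_n}\delta\Big)=2C\sqrt{w_n\varepsilon_n}=2C\sqrt{\varepsilon_0}\,(2L)^{-n}.$$

Kicks leave the distance unchanged, and there are $O(L^n)$ moves of level $n$. Summing over $n$ gives $\|u^J(t)-\bar u^J(t)\|_{L^1}\le C'\sqrt{\varepsilon_0}$, with $C'$ independent of $J$ and $\varepsilon_0$. Choose $\varepsilon_0$ so that this bound is at most the deterministic number $\frac14\|K_0\|_{L^1}$.

By (13), on $\Omega_0\times(T/2,T)$ the quantity $\int u^J\operatorname{sgn}K_0\,dx$ is at least $\frac34\|K_0\|_{L^1}$ for even $J$ and at most $\frac14\|K_0\|_{L^1}$ for odd $J$. These inequalities pass to weak $L^2$ limits. So the barycentres of $\nu^{\rm ev}$ and $\nu^{\rm od}$ differ. ∎

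## 6. Proof of Theorem 2(b)

Let $z_n=z_02^{-n(1-\sigma)}$ with $0<z_0\le1$, and let $Z_n=\{z:z_{n+1}<|z|\le z_n\}$ for $n\ge1$. Then
$$\lambda_n:=m(Z_n)=c\,z_0^{-\alpha}2^{n\alpha(1-\sigma)}.$$
Since $\alpha(1-\sigma)>1$, we can choose $z_0$ so that $\sum_n2^n/\lambda_n\le T/8$.

Put $g(x)=(1-|x|)^+$, and define
$$\eta(x,u,z)=\operatorname{sgn}(z)\big(\min\{|u|,\;2^{1-n}g(x)-|u|\}\big)^+\quad\text{for }z\in Z_n,$$
with $\eta=0$ for all other $z$. On $Z_n$ this function is bounded by $2^{-n}g$, is $1$-Lipschitz in $u$, and is $2^{1-n}$-Lipschitz in $x$. Its $\sigma$-Hölder constant in $u$ is therefore at most $2^{-n(1-\sigma)}\le C|z|$. Also $u+\eta$ is nondecreasing in $u$. So $\eta$ has the required properties, and $u\equiv0$ is a solution.

Define $\eta^J$ by changing $\eta$ on $Z_J$ only, to
$$\operatorname{sgn}(z)\big(\min\{2^{-J}g(x),\;2^{1-J}g(x)-|u|\}\big)^+.$$
The equation with coefficient $\eta^J$ has the solution $u^J=g(x)X^J_t$, where $X^J$ is the following Markov chain started at $0$.

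* From $0$, it jumps to $\pm2^{-J}$ at total rate $\lambda_J$.
* From $\pm2^{-k}$ with $1\le k\le J$, it doubles or returns to $0$ with equal probabilities, at total rate at least $\lambda_k$.
* The states $\pm1$ are absorbing.

By Itô's formula, $u^J(t-)$ is an entropy solution for $\eta^J$.

From $\pm2^{-k}$, the chain is absorbed before returning to $0$ with probability $2^{-k}$. The expected number of visits to $\{\pm2^{-k}\}$ is thus $2^k$, and the expected number of visits to $0$ is $2^J$. The mean absorption time is at most $2\sum_k2^k/\lambda_k\le T/4$. By Markov's inequality, $\mathbb E|X_t^J|\ge1/2$ for $t\ge T/2$.

By Lemma 3, a subsequence of $u^J$ generates a generalized entropy solution $\nu$ for $\eta$. It satisfies $\mathbb E\langle\nu_{t,x},|u|\rangle\ge g(x)/2$ for a.e. $(t,x)$ with $t>T/2$. Hence $\nu\ne\delta_0$. ∎

## References

1. I. H. Biswas, K. H. Karlsen, A. K. Majee, *Conservation laws driven by Lévy white noise*, J. Hyperbolic Differ. Equ. 12 (2015); arXiv:1406.1897.
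2. I. H. Biswas, U. Koley, A. K. Majee, *Continuous dependence estimate for conservation laws with Lévy noise*, J. Differential Equations 259 (2015); arXiv:1502.02490.
3. U. Koley, A. K. Majee, G. Vallet, *Continuous dependence estimate for a degenerate parabolic-hyperbolic equation with Lévy noise*, arXiv:1604.07839.
4. I. H. Biswas, A. K. Majee, G. Vallet, *On the Cauchy problem of a degenerate parabolic-hyperbolic PDE with Lévy noise*, Adv. Nonlinear Anal. 8 (2019).
5. S. R. Behera, A. K. Majee, *Renormalized stochastic entropy solution for degenerate parabolic-hyperbolic equations with Lévy noise*, arXiv:2408.13528.
6. A. Debussche, J. Vovelle, *Scalar conservation laws with stochastic forcing*, J. Funct. Anal. 259 (2010); arXiv:1001.5415.
7. K. H. Karlsen, E. B. Storrøsten, *On stochastic conservation laws and Malliavin calculus*, J. Funct. Anal. 272 (2017); arXiv:1507.05518.
8. Z. Li, L. Mytnik, *Strong solutions for stochastic differential equations with jumps*, Ann. Inst. H. Poincaré Probab. Statist. 47 (2011); arXiv:0910.0950.
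9. C. Bauzet, G. Vallet, P. Wittbold, *The Cauchy problem for conservation laws with a multiplicative stochastic perturbation*, J. Hyperbolic Differ. Equ. 9 (2012).
10. E. J. Balder, *Lectures on Young measure theory and its applications in economics*, Rend. Istit. Mat. Univ. Trieste 31, Suppl. 1 (2000).
11. N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976).
12. J. Berestycki, L. Döring, L. Mytnik, L. Zambotti, *Hitting properties and non-uniqueness for SDE driven by stable processes*, arXiv:1111.4388.
13. S. Peszat, J. Zabczyk, *Stochastic Partial Differential Equations with Lévy Noise*, Cambridge University Press, 2007.
14. C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, Springer, 2000.
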